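# A short proof of Murai's theorem on two-dimensional Buchsbaum complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Murai's characterization of the $h$-vectors of two-dimensional Buchsbaum complexes. The main construction rests on the fact that every cycle is 3-colourable. We also give elementary proofs of the parts that Murai takes from theorems of Stanley and Terai, so no commutative algebra or homology is needed.

## 1. The theorem

A finite two-dimensional simplicial complex $\Delta$ is *Buchsbaum* if it is pure and the link of every vertex is a connected graph. This is the usual definition specialized to dimension two, over any field. If $\Delta$ has $f_0$ vertices, $f_1$ edges and $f_2$ triangles, then
$$h_1=f_0-3,\qquad h_2=f_1-2f_0+3,\qquad h_3=f_2-f_1+f_0-1 .$$
We omit $h_0=1$ and write $h(\Delta)=(h_1,h_2,h_3)$. Call a vector *realizable* if it equals $h(\Delta)$ for a connected two-dimensional Buchsbaum complex $\Delta$.

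Every integer $m\ge 0$ can be written uniquely as $m=\binom{a+1}{2}+b$ with $0\le b\le a$. Macaulay's function is $m^{\langle 2\rangle}=\binom{a+2}{3}+\binom{b+1}{2}$.

**Theorem 1** (Murai [3, Theorem 1.2]). *A vector $(h_1,h_2,h_3)\in\mathbb Z^3$ is realizable if and only if*
$$h_1\ge 0,\qquad 0\le h_2\le \binom{h_1+1}{2},\qquad -\frac{h_2}{3}\le h_3\le h_2^{\langle 2\rangle}. \tag{$*$}$$

**Theorem 2** (Murai [3, Theorem 1.3]). *The $h$-vectors of all two-dimensional Buchsbaum complexes are exactly the vectors $h'+k(3,-3,1)$, where $h'\in\mathbb Z^3$ satisfies $(*)$ and $k\ge0$ is an integer.*

### Previous work

Terai [6] conjectured Theorem 1 and proved that $(*)$ is necessary. Sufficiency for $h_3\ge0$ follows from Stanley's characterization of the $h$-vectors of Cohen–Macaulay complexes [4]. Terai [6] and Hanano [2] constructed examples with $h_3=-h_2/3$. Terai and Yoshida [7] used Hanano's examples to settle the case $h_2=\binom{h_1+1}{2}$.

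The only complete proof I know is Murai's. It quotes the theorems of Terai and Stanley, and treats $h_3<0$ by three separate cyclic constructions, one for each residue of $f_0$ modulo 3. In each case one verifies the links and face numbers of an extremal complex and deletes certain pairs of triangles. One then inserts specially chosen triangles to correct $h_3$ and $h_2$.

### What is new

The theorems are Murai's. The contribution is the proof, which is simpler in three ways.

1. **One construction replaces three** (Section 3). We join disjoint blocks using a 3-colouring of a cycle. The residue of $f_0$ affects only one block, which has at most five vertices.
2. **No specially chosen correcting triangles are needed.** The construction passes through every admissible negative value of $h_3$. After that, $h_2$ is raised by filling in arbitrary induced paths of length two (Lemma 3).
3. **Nothing is quoted.** Sections 2 and 3 already replace Murai's whole argument for Theorem 1. Sections 4 and 5 remove its dependence on the theorems of Stanley and Terai. In particular, $h_3\le h_2^{\langle2\rangle}$ follows from a greedy ordering of the vertices.

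Several ingredients are borrowed. Moves V, E and T below appear in [3, Section 2], and the pairs of triangles $\Delta(i,j)$ in [3] are instances of move B. When $3\mid f_0$, Hanano's complex, as presented in [3], also consists of disjoint triangles joined by such pairs. Section 4 is the standard shelling construction (compare [1, 4]). The link count in Section 5 is the one in [3], and the greedy ordering is the maximum cardinality search of Tarjan and Yannakakis [5].

## 2. Four moves

We write $xy$ for $\{x,y\}$ and $xyz$ for $\{x,y,z\}$. A *non-edge* is a pair of vertices that is not an edge. The number of non-edges is
$$\binom{f_0}{2}-f_1=\binom{h_1+1}{2}-h_2. \tag{1}$$

Let $\Delta$ be a two-dimensional Buchsbaum complex, possibly disconnected. Each move below adds one or two triangles to $\Delta$, together with their faces.

| Move | Requirement | Add | Change in $(f_0,f_1,f_2)$ | Change in $h$ |
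|---|---|---|---|---|
| V | $xy$ is an edge; $z$ is a new vertex | $xyz$ | $(1,2,1)$ | $(1,0,0)$ |
| E | $xy,xz$ are edges; $yz$ is a non-edge | $xyz$ | $(0,1,1)$ | $(0,1,0)$ |
| T | $xy,xz,yz$ are edges; $xyz\notin\Delta$ | $xyz$ | $(0,0,1)$ | $(0,0,1)$ |
| B | $xy,ab$ are disjoint edges; $xa,ya,yb$ are non-edges | $xya,\ yab$ | $(0,3,2)$ | $(0,3,-1)$ |

We call the two triangles in move B a *band*, with *ends* $xy,ab$ and *new edges* $xa,ya,yb$.

Every move preserves the Buchsbaum property. Indeed, the new vertex in move V has a single edge as its link, and every other link that changes gains a path containing one of its old vertices. In move B, for instance, the links of $x,y,a,b$ gain the paths $(y,a)$, $(x,a,b)$, $(b,y,x)$, $(a,y)$ respectively. Each of these starts at an old vertex of that link. The moves also keep a connected complex connected.

Adding a disjoint triangle preserves the Buchsbaum property too. It changes $(f_0,f_1,f_2)$ by $(3,3,1)$ and $h$ by $(3,-3,1)$.

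**Lemma 3.** *If $(g_1,g_2,h_3)$ is realizable, $g_1\le h_1$ and $g_2\le h_2\le\binom{h_1+1}{2}$, then $(h_1,h_2,h_3)$ is realizable.*

*Proof.* Apply move V exactly $h_1-g_1$ times, and then move E exactly $h_2-g_2$ times. Before each application of E, the graph of the complex is connected and, by (1), not complete. So it has two vertices at distance two, and E is available. ∎

## 3. Sufficiency when $h_3<0$

**Lemma 4.** *Let $C$ be a cycle and $F$ a triangle disjoint from it. There is a family of bands, each with one end in $C$ and the other in $F$, such that every pair $uv$ with $u\in C$ and $v\in F$ is a new edge of exactly one band.*

*Proof.* Orient $C$ cyclically. Choose a proper colouring $\varphi$ of its vertices, using the three vertices of $F$ as colours. For each arc $x\to y$ of $C$, take the band $xya,\ yab$, where $a=\varphi(x)$ and $b$ is the vertex of $F$ other than $\varphi(x)$ and $\varphi(y)$.

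The new edges of this band join the tail $x$ to its own colour, and the head $y$ to the two colours other than its own. Every vertex of $C$ is a tail once and a head once. ∎

Suppose that $(h_1,h_2,-w)$ satisfies $(*)$ and $w\ge1$. Write $h_1+3=r+3p$ with $r\in\{3,4,5\}$ and $p\ge0$. Start with the disjoint union of blocks $D_0,D_1,\dots,D_p$, where $D_1,\dots,D_p$ are triangles and $D_0$ is as follows.

| $r$ | Triangles of $D_0$ | $h(D_0)$ |
|---|---|---|
| 3 | $123$ | $(0,0,0)$ |
| 4 | $123,\ 134$ | $(1,0,0)$ |
| 5 | $123,\ 234,\ 345,\ 451,\ 512$ (the Möbius strip) | $(2,3,-1)$ |

All vertex links are paths, so this union is Buchsbaum. Each block has a cycle through all its vertices; in $D_0$ it is $1,2,\dots,r$. The only non-edge inside a block is $24$, when $r=4$.

For each pair $i<j$, apply Lemma 4 to a spanning cycle of $D_i$ and the triangle $D_j$. The ends of all the resulting bands lie inside blocks. Their sets of new edges partition the pairs of vertices from different blocks. Hence we may add these bands one at a time, **in any order**, and each addition is a move B.

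First add one band between $D_0$ and $D_j$ for each $j=1,\dots,p$. The complex is now connected, and its $h$-vector is
$$h(D_0)+p(3,-3,1)+p(0,3,-1)=(h_1,3t,-t),\qquad\text{where } t\in\{0,1\}.$$
Each further band raises $t$ by one. Let $W$ be the value of $t$ after all bands have been added. At that point there is at most one non-edge, so $(*)$ and (1) give
$$3w\le h_2\le\binom{h_1+1}{2}\le 3W+1 .$$
Thus $1\le w\le W$, and the process passes through $(h_1,3w,-w)$. By Lemma 3, $(h_1,h_2,-w)$ is realizable. ∎

## 4. Sufficiency when $h_3\ge0$

Consider the sequence
$$(s_1,s_2,s_3,\dots)=(1;\ \ 1,2;\ \ 1,2,3;\ \ 1,2,3,4;\ \dots),$$
whose $\ell$-th *row* is $1,2,\dots,\ell$. The first $a$ rows contain $\binom{a+1}{2}$ terms, with sum $\binom{a+2}{3}$. Therefore
$$m^{\langle2\rangle}=s_1+\dots+s_m. \tag{2}$$

Start with the triangle $123$, which has $h=(0,0,0)$. For $k=4,5,\dots$ in turn, add all triples with largest element $k$, in the following order:

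- add $\{1,2,k\}$, which is a move V;
- for $j=3,\dots,k-1$ in turn, add $\{1,j,k\}$, which is a move E, and then the triples $\{i,j,k\}$ with $1<i<j$, which are $j-2$ moves T.

So exactly $\ell$ moves E occur between the $\ell$-th move V and the next one. Also, the $m$-th move E is immediately followed by exactly $s_m$ moves T.

Suppose that $(h_1,h_2,h_3)$ satisfies $(*)$ and $h_3\ge0$. Stop as soon as $h_3$ moves T have been made, and let $(g_1,g_2,h_3)$ be the $h$-vector reached. Then $g_1$ and $g_2$ count the moves V and E made so far. Since $h_3\le s_1+\dots+s_{h_2}$, we have $g_2\le h_2$. Since $g_2\le h_2\le1+2+\dots+h_1$ and we never stop on a move V, we have $g_1\le h_1$. By Lemma 3, $(h_1,h_2,h_3)$ is realizable. ∎

## 5. Necessity

Let $\Delta$ be a connected two-dimensional Buchsbaum complex with $n$ vertices. Clearly $h_1=n-3\ge0$, and (1) gives $h_2\le\binom{h_1+1}{2}$.

The link of a vertex $v$ is connected, so it has at least $\deg v-1$ edges. Summing over $v$ gives $3f_2\ge2f_1-f_0$, which is the inequality $h_2+3h_3\ge0$.

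It remains to prove $h_2\ge0$ and $h_3\le h_2^{\langle2\rangle}$. Choose an edge $v_1v_2$. For $i=3,\dots,n$, let $v_i$ be a remaining vertex with the most neighbours in $S_i=\{v_1,\dots,v_{i-1}\}$, and write that number of neighbours as $e_i+2$. We claim that
$$e_3=0,\qquad 0\le e_i\le e_{i-1}+1\quad(4\le i\le n). \tag{3}$$

We first show $e_i\ge0$ by induction on $i\ge3$. Since $\Delta$ is connected, some $u\in S_i$ has a neighbour outside $S_i$. It also has a neighbour inside $S_i$, by the choice of $v_1v_2$ or by induction. The link of $u$ is connected, so it has an edge $xy$ with $x\in S_i$ and $y\notin S_i$. Then $y$ has the two neighbours $u,x$ in $S_i$, so $e_i\ge0$. In particular $e_3=0$.

For $i\ge4$, the choice of $v_{i-1}$ shows that $v_i$ has at most $e_{i-1}+2$ neighbours in $S_{i-1}$. It therefore has at most $e_{i-1}+3$ in $S_i$. This proves (3).

Counting edges and triangles by their last vertex gives
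$$f_1=1+\sum_{i=3}^n(e_i+2),\qquad f_2\le\sum_{i=3}^n\binom{e_i+2}{2}.$$
Hence
$$h_2=\sum_{i=3}^n e_i\ge0,\qquad h_3\le\sum_{i=3}^n\left[\binom{e_i+2}{2}-(e_i+1)\right]=\sum_{i=3}^n\binom{e_i+1}{2}. \tag{4}$$

Cut $s_1,\dots,s_{h_2}$ into consecutive segments of lengths $e_3,\dots,e_n$, and consider a segment of length $e\ge1$. By (3), each of $1,\dots,e-1$ is the length of an earlier segment. So this segment starts in row $e$ or later. A value in row $\ell$ next recurs exactly $\ell$ places later. The $e$ terms of the segment are therefore distinct positive integers, and their sum is at least $\binom{e+1}{2}$.

Summing over the segments and using (4) and (2), we get
$$h_3\le s_1+\dots+s_{h_2}=h_2^{\langle2\rangle}.$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

If $h'$ satisfies $(*)$, realize it by Theorem 1 and add $k$ disjoint triangles. The result is Buchsbaum, with $h$-vector $h'+k(3,-3,1)$.

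Conversely, let $\Delta$ be a two-dimensional Buchsbaum complex with $k+1$ components. Choose a triangle in each component, and identify these $k+1$ triangles to a single triangle. The resulting simplicial complex $\Delta'$ is pure and connected. The link of each identified vertex is a union of connected graphs with a common edge. The other links are unchanged up to relabelling. So $\Delta'$ is Buchsbaum, and $h(\Delta')$ satisfies $(*)$ by Theorem 1.

The identification lowers $(f_0,f_1,f_2)$ by $k(3,3,1)$, so $h(\Delta)=h(\Delta')+k(3,-3,1)$. ∎
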